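\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}

\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\h}{\text{-}}

\title[Signed orders]{Signed orders and the number of list colourings\\
of (even hole, pyramid)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph with no even hole and no pyramid, and let $k$ be a positive
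integer. We prove that, among all ways of giving each vertex of $G$ a list of $k$
colours, equal lists admit the fewest colourings. This extends a theorem of
Kostochka and Sidorenko from chordal graphs to a class that contains graphs of
bounded clique number and arbitrarily large treewidth. We also prove that all
$k$-colourings of $G$ are Kempe equivalent. Both results come from a structure
theorem, which provides a substitute for perfect elimination orders.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite, with no loops or parallel edges. A graph $G$
\emph{contains} $H$ if $H$ is isomorphic to an induced subgraph of $G$, and is
\emph{$H$-free} otherwise. A \emph{hole} is an induced cycle of length at least
four, and a graph with no hole is \emph{chordal}. Pyramids are defined in
Section~\ref{sec:defs}. We write $\cC$ for the class of (even hole, pyramid)-free
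graphs.

Chordal graphs have two classical descriptions. They have tree decompositions
whose bags are cliques, and they have \emph{perfect elimination orders}, in which
the earlier neighbours of each vertex form a clique. Much recent work asks what
remains of the first description when some holes are allowed. A \emph{clock} is a
hole together with a vertex that has two non-adjacent neighbours in it. Chudnovsky,
Hajebi and Spirkl \cite{clock} proved that a clock-free graph has bounded treewidth
unless it contains a large complete graph, a large subdivided wall, or the line
graph of one. Once clocks are present this can fail, even without even holes: the
layered wheels of Sintiari and Trotignon \cite{layered} include $K_4$-free members
of $\cC$ of arbitrarily large treewidth.

We show that the second description survives in $\cC$, in a form strong enough to
give exact results about colourings. A \emph{$k$-colouring} is a proper colouring
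with colours from $\{1,\dots,k\}$, and $\pi(G,k)$ is the number of $k$-colourings
of $G$. If each vertex $v$ has a list $L(v)$, an \emph{$L$-colouring} is a proper
colouring in which every vertex gets a colour from its list. Our main result is:

\begin{theorem}\label{thm:main}
Let $G$ be (even hole, pyramid)-free, let $k\ge1$, and let $|L(v)|=k$ for every
$v\in V(G)$. Then $G$ has at least $\pi(G,k)$ $L$-colourings.
\end{theorem}

Kostochka and Sidorenko \cite{KS} asked which graphs have this property for all
$k$, and proved it for chordal graphs by counting along a perfect elimination
order. Every graph has it once $k$ is large in terms of its size
\cite{Donner,DongZhang}, but $K_{2,4}$ does not have it for $k=2$. For all $k$ it
is also known for cycles \cite{KN}, and for some other special families, such as
certain theta graphs and cones over theta graphs \cite{Chi,Barnes}.
Theorem~\ref{thm:main} covers chordal graphs, odd holes with cliques substituted for
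their vertices, the odd rings of \cite{rings}, and the layered wheels just
mentioned. For the second of these families, the existence of a single
$L$-colouring when $\pi(G,k)>0$ is due to Woodall \cite{Woodall}.

A \emph{Kempe change} exchanges two colours on one component of the subgraph
induced by those two colours. Two colourings are \emph{Kempe equivalent} if a
sequence of Kempe changes turns one into the other. We also prove:

\begin{theorem}\label{thm:kempe}
Let $G$ be (even hole, pyramid)-free and let $k\ge1$. Then all $k$-colourings of
$G$ are Kempe equivalent.
\end{theorem}

When $k\ge 2\omega(G)-1$, where $\omega(G)$ is the clique number, this follows from
\cite{bisimplicial} and \cite{LVM}. The point is that it holds down to $k=\chi(G)$.

A \emph{signed order} of $G$ is a linear order $<$ on $V(G)$, together with a map
$s:V(G)\to\{1,-1\}$, with the following property:
\begin{itemize}
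\item if $v_1\h v_2\h\cdots\h v_n$ is an induced path with $v_n<v_1<v_2$, then
$s(v_1)\ne s(v_2)$.
\end{itemize}
Perfect elimination orders are exactly the orders in which there is no such path.
The structure theorem behind both results is the following.

\begin{theorem}\label{thm:order}
Every (even hole, pyramid)-free graph with no clique cutset has a signed order.
\end{theorem}

The order comes from the canonical separations of the central bag method
\cite{ACV,clock}. We use them to sort all of the vertices, rather than to cut out
one bag. The closest earlier structural work on $\cC$ is by Chudnovsky,
Thomass\'e, Trotignon and Vu\v{s}kovi\'c \cite{CTTV}, who proved that the
neighbourhood of the centre of a wheel separates its sectors; we do not use their
theorem. Three other ideas are borrowed. The observation that two stable sets of an
even-hole-free graph induce a forest goes back at least to \cite{MGR}. The argument
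of Section~\ref{sec:sort} is modelled on sorting in toric algebra \cite{Sturmfels}.
Section~\ref{sec:diagonal} combines the graph polynomial of Alon and Tarsi
\cite{AT} with an elementary form of the diagonal argument of Ellingsrud and
Str{\o}mme \cite{ES}.

Our proofs fall short of the class of all even-hole-free graphs. Pyramids are
excluded only to obtain Theorem~\ref{thm:order}, but there the exclusion is used in
an essential way. We leave the following open:

\begin{question}
Do Theorems~\ref{thm:main} and~\ref{thm:kempe} hold for all even-hole-free graphs?
\end{question}

\section{Definitions}\label{sec:defs}

We do not distinguish between a set of vertices and the subgraph it induces. A
\emph{path} in $G$ is always induced; its \emph{length} is its number of edges, and
it is \emph{even} or \emph{odd} according to its length. We write $P^*$ for the
interior of a path $P$. For $X\subseteq V(G)$, the set $N(X)$ consists of the
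vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. Two sets are
\emph{anticomplete} if they are disjoint and no edge joins them.A \emph{clique cutset} is a clique $C$, possibly empty, such that $G\setminus C$
has at least two components. A vertex is \emph{bisimplicial} if its neighbourhood
is the union of two cliques.

A \emph{pyramid} consists of a triangle $\{b_1,b_2,b_3\}$ (the \emph{base}), a
further vertex $a$ (the \emph{apex}), and paths $P_i$ from $a$ to $b_i$ for
$i=1,2,3$ such that:
\begin{itemize}
\item the paths share only $a$, and at most one of them has length one; and
\item the only edges between the sets $P_i\setminus\{a\}$ are those of the base.
\end{itemize}
A \emph{theta} consists of three paths between two non-adjacent vertices (its
\emph{ends}), with pairwise anticomplete interiors. A \emph{prism} consists of two
disjoint triangles joined by three disjoint paths, with no further edges. In a theta
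or a prism, two of the three paths have the same parity and form an even hole. Hence
graphs in $\cC$ contain no theta and no prism.

\section{Clocks and triangles}

Let $H$ be a hole, and let $y\notin H$ have two non-adjacent neighbours in $H$. A
\emph{$y$-sector} is a path of $H$ of length at least one whose ends are adjacent to
$y$ and whose interior is anticomplete to $y$.

\begin{lemma}\label{lem:clock}
Let $G\in\cC$, and let $H$ and $y$ be as above. Then every $y$-sector is odd, and
$y$ has an odd number of neighbours in $H$. If this number is three and two of the
neighbours are adjacent, then the three are consecutive in $H$.
\end{lemma}
\begin{proof}
A $y$-sector of length at least two forms a hole with $y$, and so it is odd. Since
$H$ is odd, the number of $y$-sectors is odd. If $y$ has three neighbours in $H$ and
exactly one pair of them is adjacent, then $H\cup\{y\}$ is a pyramid.
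\end{proof}

\begin{lemma}\label{lem:private}
Let $G\in\cC$ and let $\{t_1,t_2,t_3\}$ be a triangle. There is no connected set
$X$, disjoint from the triangle, in which each $t_i$ has exactly one neighbour
$n_i$, with $n_1,n_2,n_3$ distinct.
\end{lemma}
\begin{proof}
Suppose that $X$ exists, and let $P$ be a path in $X$ from $n_1$ to $n_2$. If
$n_3\in P$, then $P\cup\{t_1,t_2,t_3\}$ is a pyramid with apex $n_3$. Otherwise, let
$Q$ be a shortest path in $X$ from $n_3$ to a vertex $w$ with a neighbour in $P$,
and consider $P\cup Q\cup\{t_1,t_2,t_3\}$. If $w$ has one neighbour in $P$, this is
a pyramid. If $w$ has exactly two neighbours in $P$ and they are adjacent, it is a
prism. In the remaining case it contains a pyramid with apex $w$, which uses the
first and the last neighbour of $w$ in $P$.
\end{proof}

We need one result from the literature on even holes.

\begin{theorem}[Chudnovsky and Seymour \cite{bisimplicial}]\label{thm:bis}
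Every non-null even-hole-free graph has a bisimplicial vertex.
\end{theorem}

\section{Canonical separations}

Until the end of Section~\ref{sec:order}, we work in the following setting.

\begin{assumption}\label{as}
Let $G\in\cC$ be non-null with no clique cutset, and let $K$ be a maximal clique of
$G$ that contains a bisimplicial vertex. Let $G^+$ be obtained from $G$ by adding a
vertex $r$ with $N(r)=K$.
\end{assumption}

Such a clique exists by Theorem~\ref{thm:bis}. Neither a hole nor a pyramid has a
vertex whose neighbourhood is a clique, so $G^+\in\cC$. Paths and neighbourhoods are
taken in $G^+$.

For $v\in V(G)\setminus K$, let $B_v$ be the component of $G^+\setminus N[v]$
containing $r$, and let
\[
C_v=N(B_v),\qquad A_v=V(G^+)\setminus(B_v\cup C_v\cup\{v\}).
\]
Then $C_v\subseteq N(v)$, the sets $A_v$ and $B_v$ are anticomplete, and
$K\subseteq B_v\cup C_v$. We say that $u$ \emph{covers} $v$ if $v\in A_u$.

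\begin{lemma}\label{lem:cover}
If $u$ covers $v$, then $B_u\subseteq B_v$. If in addition $u\in C_v$, then
$|B_u|<|B_v|$.
\end{lemma}
\begin{proof}
The set $B_u$ is connected, contains $r$, and is anticomplete to $v$; so
$B_u\subseteq B_v$. If $u\in C_v$, then $u$ has a neighbour in $B_v$, while it has
none in $B_u$.
\end{proof}

Let $\Gamma$ be the graph with vertex set $V(G)\setminus K$ in which $u$ and $v$ are
adjacent if $u\in C_v$ and $v\in C_u$. Thus an edge of $G\setminus K$ fails to be an
edge of $\Gamma$ exactly when one of its ends covers the other. Our goal is to show
that $\Gamma$ is bipartite. We begin by showing that the separations at two adjacent
vertices do not cross.

\begin{lemma}\label{lem:cross}
Let $i,j\in V(G)\setminus K$ be adjacent, and let $D$ be the component of
$G^+\setminus(N[i]\cup N[j])$ containing $r$. Then $B_i\setminus D$ and
$B_j\setminus D$ are anticomplete. In particular, $B_i\cap B_j=D$.
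\end{lemma}
\begin{proof}
Suppose not. Since $B_j$ is connected and contains $D$, every component of
$B_j\setminus D$ meets $N(D)$; and the same holds for $B_i$. So there is a walk $R$
from some $p\in N(D)$ to some $q\in N(D)$ that consists of a non-empty part in
$B_j\setminus D$ followed by a non-empty part in $B_i\setminus D$. Choose $R$ as
short as possible. Then $R$ is a path and $R^*$ is anticomplete to $D$. The vertex
$p$ is adjacent to $i$ and not to $j$, and $q$ is adjacent to $j$ and not to $i$.
Hence $p$ and $q$ are non-adjacent, as there is no hole of length four.

Let $L$ be a path from $p$ to $q$ with interior in $D$. Since $L\cup\{i,j\}$ is a
hole, $L$ is even; and since $L\cup R$ is a hole, $R$ is odd. Traversing $R$ from
$p$, let $x$ be the last neighbour of $i$ and let $z$ be the first neighbour of $j$.
Then $x$ lies in the first part of $R$ and $z$ in the second. The hole
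$i\h x\h R\h z\h j\h i$ shows that $x\h R\h z$ is even. So, by symmetry, we may
assume that $p\h R\h x$ is odd and $z\h R\h q$ is even.

If $x$ and $p$ are non-adjacent, then $i\h x\h R\h q\h L\h p\h i$ is an even hole.
So $\{i,p,x\}$ is a triangle. If $z=q$, it is the base of a pyramid with apex $q$
and paths $q\h j\h i$, $q\h L\h p$ and $q\h R\h x$. If $z\ne q$, then $z$ and $q$
are non-adjacent, and it is the base of a pyramid with apex $j$ and paths $j\h i$,
$j\h q\h L\h p$ and $j\h z\h R\h x$. Both are impossible.
\end{proof}

\section{Triangles and holes}

In this section we show that in every induced cycle of $G\setminus K$, some vertex
covers another. In both proofs, $D$ is a connected set, and for distinct
$y,y'\in N(D)$ we write $L(y,y')$ for a path from $y$ to $y'$ with interior in $D$
(a single edge if $y$ and $y'$ are adjacent).

\begin{lemma}\label{lem:triangle}
The graph $\Gamma$ has no triangle.
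\end{lemma}
\begin{proof}
Suppose that $T=\{t_1,t_2,t_3\}$ is a triangle of $\Gamma$, and write $B_i$ for
$B_{t_i}$. Let $D$ be the component of $G^+\setminus N[T]$ containing $r$, and let
$Y=N(D)$. The \emph{type} of $y\in Y$ is the non-empty set of indices $i$ such that
$y$ is adjacent to $t_i$.

\sta{\label{st:types}If $y,y'\in Y$ have incomparable types, then $L(y,y')$ is even
and the two types are disjoint.}

Let $t_i$ be adjacent to $y$ and not to $y'$, and let $t_j$ be adjacent to $y'$ and
not to $y$. Then $L(y,y')\cup\{t_i,t_j\}$ is a hole, so $L(y,y')$ is even. A common
neighbour of $y$ and $y'$ in $T$ would form an even hole with $L(y,y')$. This proves
\eqref{st:types}.

\medskip

The types $\{1\},\{2\},\{3\}$ do not all occur; otherwise $D$ together with one
vertex of each of these types violates Lemma~\ref{lem:private}. So we may assume
that $\{3\}$ does not occur. Then $D$ is a component of
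$G^+\setminus(N[t_1]\cup N[t_2])$.

Let $i\in\{1,2\}$. As $t_3$ has a neighbour in $B_i$ and none in $D$, there is a
path $P_i$ from a vertex $y_i\in Y$ to $t_3$ such that
$P_i\setminus\{t_3\}\subseteq B_i\setminus D$ and $P_i\cap Y=\{y_i\}$. Here $y_1$ is
adjacent to $t_2$ and not to $t_1$, and $y_2$ is adjacent to $t_1$ and not to $t_2$.
By Lemma~\ref{lem:cross}, the set $P_1\cup P_2\cup L(y_1,y_2)$ is a hole. By
\eqref{st:types}, one of $P_1,P_2$ is therefore even, and we may assume that $P_1$
is. In particular, $y_1$ has type $\{2\}$.

\sta{\label{st:notone}No vertex of $Y$ has type $\{1\}$.}

Such a vertex $y$ lies in $B_2\setminus D$, and so it is anticomplete to
$P_1\setminus\{t_3\}$ by Lemma~\ref{lem:cross}. But then
$P_1\cup L(y_1,y)\cup\{t_1\}$ is a hole, and it is even by \eqref{st:types}. This
proves \eqref{st:notone}.

\medskip

By \eqref{st:notone}, the vertex $y_2$ has type $\{1,3\}$, and $D$ is also a
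component of $G^+\setminus(N[t_2]\cup N[t_3])$. As $t_1$ has a neighbour in $B_3$,
there is a path $P_3$ from a vertex $y_3\in Y$ to $t_1$ such that
$P_3\setminus\{t_1\}\subseteq B_3\setminus D$ and $P_3\cap Y=\{y_3\}$. By
\eqref{st:types} and \eqref{st:notone}, $y_3$ has type $\{2\}$.

Let $X_1=P_1\setminus\{t_3\}$ and $X_3=P_3\setminus\{t_1\}$. Then $t_1$ has no
neighbour in $X_1$, and $t_3$ has none in $X_3$. Since $y_2\in B_2\setminus D$,
Lemma~\ref{lem:cross}, applied to $t_1t_2$ and to $t_2t_3$, shows that $y_2$ is
anticomplete to $X_1\cup X_3$. Hence $P_3\cup L(y_3,y_2)$ is a hole, and so $P_3$ is
even by \eqref{st:types}.

Suppose that $X_1$ and $X_3$ are anticomplete. Then $L(y_1,y_3)$ forms a hole with
$t_2$, so it is odd; and now $P_1\cup L(y_1,y_3)\cup P_3$ is an even hole. It follows
that $X_1\cup X_3$ is connected. Let $M$ be a shortest path from $y_2$ to
$\{y_1,y_3\}$ with interior in $D$. Each vertex of the triangle $\{t_1,t_3,y_2\}$ has
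exactly one neighbour in the connected set $X_1\cup X_3\cup M^*$, and these three
neighbours are distinct. This contradicts Lemma~\ref{lem:private}.
\end{proof}

\begin{lemma}\label{lem:hole}
In every hole $H$ of $G\setminus K$, some vertex covers another vertex of $H$.
\end{lemma}
\begin{proof}
Suppose not; so $H\setminus N[u]\subseteq B_u$ for all $u\in H$. Let $D$ be the
component of $G^+\setminus N[H]$ containing $r$, and let $Y=N(D)$. Every vertex of
$Y$ lies outside $H$ and has a neighbour in $H$.

\sta{\label{st:miss}For every edge $ij$ of $H$, some vertex of $Y$ is anticomplete
to $\{i,j\}$.}

Since $H$ has length at least five, it has a vertex outside $N[i]\cup N[j]$. This
vertex lies in $B_i\cap B_j$, which is connected by Lemma~\ref{lem:cross}. So
$B_i\cap B_j$ properly contains $D$, and therefore meets $Y$. This proves
\eqref{st:miss}.

\medskip

Call $y\in Y$ \emph{small} if $N(y)\cap H$ is a clique, and \emph{big} otherwise.

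\sta{\label{st:sector}Let $y\in Y$ be big, let $Q$ be a $y$-sector, and let $y'\in Y$
have a neighbour in $Q^*$. Then $y'$ is adjacent to $y$ and has an even number of
neighbours in $Q$. If $y'$ is small, then it is adjacent to an end of $Q$.}

By Lemma~\ref{lem:clock}, $Q$ has length at least three. Suppose that $y$ and $y'$
are non-adjacent, and consider $Q\cup L(y,y')$. If $y'$ has one neighbour in $Q$,
this is a theta. If $y'$ has exactly two neighbours in $Q$ and they are adjacent, it
is a pyramid with apex $y$. Otherwise it contains a theta with ends $y$ and $y'$. So
$y'$ is adjacent to $y$, and hence has two non-adjacent neighbours in the hole
$Q\cup\{y\}$. The other two assertions follow from Lemma~\ref{lem:clock} applied to
this hole. This proves \eqref{st:sector}.

\sta{\label{st:pairs}Any two big vertices are adjacent. A big vertex and a small
vertex have a common neighbour in $H$. Two small vertices have a common neighbour in
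$H$, unless each has exactly one neighbour in $H$ and these neighbours are adjacent.}

Let $y$ be big and let $y'\in Y\setminus\{y\}$. If $y'$ has a neighbour in the
interior of a $y$-sector, then \eqref{st:sector} gives the first two assertions.
Otherwise $N(y')\cap H\subseteq N(y)$. Then the second assertion is clear, and the
first holds because there is no hole of length four. If small vertices $y,y'$ violate
the third assertion, then $H\cup L(y,y')$ is a theta, a pyramid or a prism. This
proves \eqref{st:pairs}.

\sta{\label{st:allbig}Every vertex of $Y$ is big.}

If a small vertex has two neighbours $i,j$ in $H$, then by \eqref{st:pairs} every
vertex of $Y$ has a neighbour in $\{i,j\}$, contrary to \eqref{st:miss}. So each
small vertex has just one neighbour in $H$, and by \eqref{st:pairs} all of these
neighbours lie in one edge $ij$ of $H$. If a small vertex exists, then each big
vertex has a neighbour in $\{i,j\}$ as well, again contrary to \eqref{st:miss}. This
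proves \eqref{st:allbig}.

\medskip

By \eqref{st:pairs} and \eqref{st:allbig}, $Y$ is a clique. It separates
$D\setminus\{r\}$ from $H$ in $G$, and $G$ has no clique cutset; so $D=\{r\}$ and
$Y=K$. Let $y\in K$ be bisimplicial in $G$. Its neighbours in $H$ lie in two cliques,
so by Lemma~\ref{lem:clock} they are three consecutive vertices $h_1,h_2,h_3$. Thus
$Q=H\setminus\{h_2\}$ is a $y$-sector.

Let $y'\in Y$. It has an odd number of neighbours in $H$, and at least three. If it
has none in $Q^*$, then it is adjacent to $h_2$. If it has one in $Q^*$, then it has
an even number in $Q$ by \eqref{st:sector}, and again it is adjacent to $h_2$. So
every vertex of $Y$ is adjacent to $h_2$, contrary to \eqref{st:miss}.
\end{proof}

\section{Signed orders}\label{sec:order}

\begin{theorem}\label{thm:bip}
The graph $\Gamma$ is bipartite.
\end{theorem}
\begin{proof}
Suppose not, and let $O$ be a shortest odd cycle of $\Gamma$. Then $O$ is induced in
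$\Gamma$, and has length at least five by Lemma~\ref{lem:triangle}. It may have
chords in $G$; for each such chord, one end covers the other. By this and
Lemma~\ref{lem:hole}, some vertex of $O$ covers another.

In this proof, a \emph{segment} is $O$ itself or a subpath of the cycle $O$, which
need not be induced in $G$. A \emph{leader} of a segment $P$ is a vertex $u\in P$ that
covers a vertex of $P$, chosen with $|B_u|$ minimum. Let $N_O[u]$ consist of $u$ and
its two neighbours along $O$.

\sta{\label{st:leader}If $u$ is a leader of $P$, then $A_u$ includes one of the at
most two segments into which $P\setminus N_O[u]$ falls.}

A vertex $z\in P\cap C_u$ does not cover $u$, by Lemma~\ref{lem:cover} and the choice
of $u$. So $zu$ is an edge of $\Gamma$, and $z\in N_O[u]$. It follows that each of the
segments in question avoids $C_u$, and hence lies in $A_u$ or in $B_u$. One of them
contains a vertex covered by $u$. This proves \eqref{st:leader}.

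\medskip

Let $y$ be a leader of $O$, and let $a$ and $b$ be its neighbours along $O$. Then
$a,b\in C_y$, and $O\setminus\{y,a,b\}\subseteq A_y$ by \eqref{st:leader}. Let $P$ be
the segment $O\setminus\{y\}$, which has odd length.

Suppose that $P$ is induced in $G$. A path from $a$ to $b$ with interior in $B_y$
forms a hole with $y$, so it is odd; but then it forms an even hole with $P$. Hence
$P$ has a chord, and so it has a leader $u$. If $u\notin\{a,b\}$, then $u\in A_y$, and
so $B_y\subseteq B_u$. Then neither $a$ nor $b$ is in $A_u$, contrary to
\eqref{st:leader}. So we may assume that $u=a$.

Let $c$ be the neighbour of $a$ along $P$, and let $Q=P\setminus\{a\}$. Then $Q$ is a
segment from $c$ to $b$ of even length at least two, and
\[
b\in C_y,\qquad c\in C_a,\qquad Q\setminus\{b\}\subseteq A_y,\qquad
Q\setminus\{c\}\subseteq A_a .
\]

\sta{\label{st:induced}The segment $Q$ is induced in $G$.}

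Otherwise $Q$ has a leader $u$, and by \eqref{st:leader}, $A_u$ contains an end of
$Q$ different from $u$. If this end is $b$, then $u\in A_y$, and so $b$ has a
neighbour in $B_y\subseteq B_u$. If it is $c$, then $u\in A_a$, and so $c$ has a
neighbour in $B_a\subseteq B_u$. Both are impossible. This proves
\eqref{st:induced}.

\medskip

Both $B_a$ and $B_y$ contain $r$. So there is a walk $R$ from $c$ to $b$ whose
interior consists of a part in $B_a$ followed by a part in $B_y$. Choose $R$ as short
as possible. The vertices $b$ and $c$ are non-adjacent, $c$ has no neighbour in $B_y$,
and $b$ has none in $B_a$. Hence both parts are non-empty and $R$ is a path.

Traversing $R^*$ from $c$, let $x$ be the last vertex not in $B_y$, and let $z$ be the
first vertex not in $B_a$. Then $x$ lies in the first part and $z$ in the second, so
$x\in B_a\cap C_y$ and $z\in B_y\cap C_a$. Consequently
\[
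y\h x\h R\h z\h a\h y,\qquad y\h x\h R\h b\h y,\qquad a\h c\h R\h z\h a
\]
are holes. They show that $x\h R\h z$ is even, while $x\h R\h b$ and $c\h R\h z$ are
odd. Hence $R$ is even. But $Q^*\subseteq A_a\cap A_y$ is anticomplete to $R^*$, and so
$Q\cup R$ is an even hole, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We use the notation of Assumption~\ref{as}. Order $V(G)$ by listing $K$ first, and
then the other vertices $v$ in non-decreasing order of $|B_v|$. By
Theorem~\ref{thm:bip}, there is a map $s:V(G)\to\{1,-1\}$ that takes different values
on the ends of each edge of $\Gamma$.

Let $u\h v\h\cdots\h w$ be a path of $G$ with $w<u<v$. It suffices to show that $uv$
is an edge of $\Gamma$. Since $w$ and $u$ are non-adjacent, we have $u,v\notin K$.

Suppose that $w\in A_u$. Then $B_u\subseteq B_w$, and so $B_u=B_w$ because $w<u$.
Every vertex of $C_u=C_w$ is adjacent to both $u$ and $w$, so $C_u$ is a clique. It
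separates $u$ from $K\setminus N(u)$, which is non-empty since $K$ is maximal. So
$C_u$ is a clique cutset of $G$, a contradiction.

Thus $w\in B_u$. The part of the path after $v$ avoids $N[u]$, so it lies in $B_u$,
and $v\in C_u$. If $v$ covered $u$, then $|B_v|<|B_u|$ by Lemma~\ref{lem:cover},
contrary to $u<v$. So $u\in C_v$, as required.
\end{proof}

\section{Sorting}\label{sec:sort}

In this section and the next, $G$ is an even-hole-free graph with a signed order
$(<,s)$ and vertices $v_1<\dots<v_n$. Let $S$ and $T$ be stable sets. Their symmetric
difference $S\sd T$ induces a bipartite graph with no even hole, and hence a forest.

We say that $v\in S\sd T$ \emph{points to $T$} if either $v\in T$ and $s(v)=1$, or
$v\in S$ and $s(v)=-1$; otherwise $v$ \emph{points to $S$}. A component of $S\sd T$
points the same way as its earliest vertex. Let $\eps(S,T)$ be the number of
components that point to $T$. Then $\eps(S,T)+\eps(T,S)$ is the number of components
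of $S\sd T$; in particular, it is zero only if $S=T$.

The purpose of a signed order is to make $\eps$ affine in each of its arguments.

\begin{lemma}\label{lem:affine}
Let $\sigma$ and $\tau$ be the indicator vectors of stable sets $S$ and $T$, and let
$N^-(v)$ be the set of neighbours of $v$ that are earlier than $v$. Then
\[
\eps(S,T)=\sum_{s(v)=1}\tau_v\Bigl(1-\sigma_v-\sum_{u\in N^-(v)}\sigma_u\Bigr)
+\sum_{s(v)=-1}\sigma_v\Bigl(1-\tau_v-\sum_{u\in N^-(v)}\tau_u\Bigr).
\]
\end{lemma}
\begin{proof}
The right-hand side is the number of vertices of $S\sd T$ that point to $T$, minus the
number of edges of $S\sd T$ whose later end points to $T$. Root each component at its
earliest vertex, and pair every other vertex $y$ with the edge $yp$ joining it to its
parent. We claim that $y$ points the same way as the later end of $yp$; then all terms
cancel except those of the roots, and the lemma follows.

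This is clear if $p<y$. If $y<p$, then the path from $y$ to the root starts with
$y\h p$ and ends at a vertex earlier than $y$. So $s(y)\ne s(p)$. As one of $y,p$ is in
$S$ and the other is in $T$, they point the same way.
\end{proof}

For $X\subseteq V(G)$, let $\ell(X)=\sum_{v_i\in X}s(v_i)2^{-i}$. The earliest vertex
of a set outweighs all of the others together. So we have:

\sta{\label{st:ell}If a component $Z$ of $S\sd T$ points to $S$, then
$\ell(S\cap Z)>\ell(T\cap Z)$. In particular, if $\eps(S,T)=0$ and $S\ne T$, then
$\ell(S)>\ell(T)$.}

We identify a $k$-colouring with its sequence $(S_1,\dots,S_k)$ of colour classes,
some of which may be empty.

\begin{lemma}\label{lem:kempe}
All $k$-colourings of $G$ are Kempe equivalent.
\end{lemma}
\begin{proof}
Call $(S_1,\dots,S_k)$ \emph{sorted} if $\eps(S_j,S_i)=0$ whenever $i<j$. In any Kempe
equivalence class, choose a colouring maximizing $\sum_i i\,\ell(S_i)$. If $i<j$ and a
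component of $S_i\cup S_j$ points to $S_i$, then the Kempe change on this component
increases the sum, by \eqref{st:ell}. So every class contains a sorted colouring.

It remains to show that two sorted colourings $(S_1,\dots,S_k)$ and $(T_1,\dots,T_k)$
are equal. Each is a partition of $V(G)$ into $k$ sets, so Lemma~\ref{lem:affine} gives
\[
\sum_{j=1}^k\eps(S_k,T_j)=\sum_{j=1}^k\eps(S_k,S_j)=0 .
\]
Hence $\eps(S_k,T_k)=0$. Likewise $\eps(T_k,S_k)=0$, and so $S_k=T_k$. Now repeat the
argument with the first $k-1$ classes, which partition $V(G)\setminus S_k$.
\end{proof}

\section{The diagonal}\label{sec:diagonal}

Fix a field $\FF$ and an integer $k\ge1$. Orient the edges of $G$ arbitrarily, and let
\[
f_G=\prod_{uv\in E(G)}(x_u-x_v).
\]
For $U\subseteq V(G)$, let $R_U=\FF[x_u:u\in U]/(x_u^k:u\in U)$. By the \emph{rank} of
an element on a ring we mean the rank of multiplication by that element. The next lemma
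explains our interest in ranks.

\begin{lemma}\label{lem:count}
Let $g\in\FF[x_u:u\in U]$ be non-zero, and let $g_0$ be its homogeneous part of highest
degree. Let $L(u)\subseteq\FF$ have size $k$ for each $u\in U$. Then the number of
points of $\prod_uL(u)$ at which $g\neq0$ is at least the rank of $g_0$ on $R_U$.
\end{lemma}
\begin{proof}
This number is the rank of $g$ on the ring of all functions $\prod_uL(u)\to\FF$.
Filtering this ring by degree gives $R_U$ as the associated graded ring, and
multiplication by $g$ induces multiplication by $g_0$ on it. Passing to the associated
graded map cannot increase the rank.
\end{proof}

\begin{lemma}\label{lem:rank}
The rank of $f_G$ on $R_{V(G)}$ is at least $\pi(G,k)$.
\end{lemma}
\begin{proof}
Let $N=\pi(G,k)$; we may assume that $N>0$. Let $t_1,\dots,t_k$ be indeterminates, and
let $p(u)=\prod_j(u-t_j)$. We view a map $\varphi:V(G)\to\{1,\dots,k\}$ as the point
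with coordinates $x_v=t_{\varphi(v)}$. Below, $\varphi=(S_1,\dots,S_k)$ and
$\psi=(T_1,\dots,T_k)$ denote $k$-colourings, and $0^0=1$.

\sta{\label{st:poly}There is a polynomial $\Delta(x,y)$, with coefficients in
$\FF[t]$, such that for all $k$-colourings $\varphi$ and $\psi$ we have
$\Delta(\varphi,\psi)=\prod_{i,j}(t_i-t_j)^{\eps(S_i,T_j)}$.}

By Lemma~\ref{lem:affine}, there are integers $\alpha_u,\beta_v,\gamma_{uv}$ such that
\[
\eps(S,T)=\sum_{u\in S}\alpha_u+\sum_{v\in T}\beta_v+\sum_{u\in S,\,v\in T}\gamma_{uv}
\]
for all stable sets $S$ and $T$. In particular, $d=\sum_{i,j}\eps(S_i,T_j)$ does not
depend on $\varphi$ or $\psi$. Let $\Delta$ be the coefficient of $z^d$ in the formal
power series
\[
\prod_{u,j}\bigl(1+z(x_u-t_j)\bigr)^{\alpha_u}
\prod_{i,v}\bigl(1+z(t_i-y_v)\bigr)^{\beta_v}
\prod_{u,v}\bigl(1+z(x_u-y_v)\bigr)^{\gamma_{uv}} .
\]
At $(x,y)=(\varphi,\psi)$ this series equals
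$\prod_{i,j}(1+z(t_i-t_j))^{\eps(S_i,T_j)}$. Here the exponents are non-negative and
have sum $d$, so the coefficient of $z^d$ is as claimed. This proves \eqref{st:poly}.

\medskip

Let $\mu(\varphi)=f_G(\varphi)/\prod_vp'(t_{\varphi(v)})$.

\sta{\label{st:diag}If $\varphi\ne\psi$, then $\Delta(\varphi,\psi)=0$. Moreover,
$\Delta(\varphi,\varphi)\mu(\varphi)=\pm1$.}

If $\Delta(\varphi,\psi)\ne0$, then $\eps(S_i,T_i)=0$ for all $i$. By \eqref{st:ell},
we have $\ell(S_i)\ge\ell(T_i)$, with equality only if $S_i=T_i$. Since
$\sum_i\ell(S_i)=\ell(V(G))=\sum_i\ell(T_i)$, it follows that $\varphi=\psi$.

Next let $i<j$, and let $e_{ij}$ be the number of edges between $S_i$ and $S_j$. The
exponent of $t_i-t_j$ in $1/\mu(\varphi)$ is $|S_i|+|S_j|-e_{ij}$, which is the number
of components of the forest $S_i\cup S_j$. This equals $\eps(S_i,S_j)+\eps(S_j,S_i)$,
the exponent of $t_i-t_j$ in $\Delta(\varphi,\varphi)$. This proves \eqref{st:diag}.

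\medskip

For $g\in\FF[t][x]$, let $\langle g\rangle\in\FF[t]$ be the coefficient of
$\prod_vx_v^{k-1}$ in the remainder of $f_Gg$ modulo the polynomials $p(x_v)$. Since
$f_G$ vanishes at every map that is not a proper colouring, Lagrange interpolation gives
\[
\langle g\rangle=\sum_\varphi\mu(\varphi)g(\varphi),
\]
where the sum is over all $k$-colourings.

Write $\Delta(x,y)=\sum_{m=1}^Ma_m(x)b_m(y)$, where $a_m$ and $b_m$ have coefficients in
$\FF[t]$. Consider the $N\times M$ matrices $A=(a_m(\varphi))$ and $B=(b_m(\varphi))$,
and let $E$ be the diagonal matrix with entries $\mu(\varphi)$. By \eqref{st:diag}, the
$N\times N$ matrix $J=AB^{\mathsf T}E$ is diagonal with diagonal entries $\pm1$. The
$M\times M$ matrix
\[
W=B^{\mathsf T}EA=\bigl(\langle b_ma_{m'}\rangle\bigr)_{m,m'}
\]
has entries in $\FF[t]$, and its characteristic polynomial is $z^{M-N}\det(zI-J)$. This
polynomial does not involve $t$. So after setting $t_1=\dots=t_k=0$, the matrix $W$ still
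has $N$ non-zero eigenvalues, counted with multiplicity, and hence has rank at least $N$.

At $t=0$, the entry $\langle b_ma_{m'}\rangle$ becomes the coefficient of
$\prod_vx_v^{k-1}$ in $b_m\cdot(f_Ga_{m'})\in R_{V(G)}$. So the elements $f_Ga_{m'}$ span
a subspace of $R_{V(G)}$ of dimension at least $N$.
\end{proof}

To pass through clique cutsets, we need a version of Lemma~\ref{lem:rank} in which a
clique is already coloured. Let $(k)_q=k(k-1)\cdots(k-q+1)$.

\begin{lemma}\label{lem:precolour}
Let $C$ be a clique of $G$ of size $q\le k$, and let $U=V(G)\setminus C$. Let $g_0$ be
obtained from $g=f_G/f_{G[C]}$ by setting $x_c=0$ for all $c\in C$. Then the rank of
$g_0$ on $R_U$ is at least $\pi(G,k)/(k)_q$.
\end{lemma}
\begin{proof}
Let $N'=\pi(G,k)/(k)_q$; this is the number of $k$-colourings of $G$ that extend a given
$k$-colouring of $C$. Denote the variables of $C$ by $y_1,\dots,y_q$. Take further
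indeterminates $w_1,\dots,w_{k-q}$, where $w_i$ has degree $i$, and let
\[
\Lambda'=\FF[y_1,\dots,y_q,w_1,\dots,w_{k-q}],\qquad
p(u)=\bigl(u^{k-q}+w_1u^{k-q-1}+\dots+w_{k-q}\bigr)\prod_{i=1}^q(u-y_i).
\]
Let $\Lambda\subseteq\Lambda'$ be the $\FF$-algebra generated by the coefficients of $p$.
Both are graded polynomial rings in $k$ variables; we write $\Lambda_+$ and $\Lambda'_+$
for their ideals of positive degree. The ring $\Lambda'$ is obtained from $\Lambda$ by
adjoining $q$ roots of $p$ one at a time. So it is free of rank $(k)_q$ over $\Lambda$,
and the relations on $y_1,\dots,y_q$ are the divided differences of $p$. Modulo
$\Lambda_+$, we have $p(u)=u^k$, and these relations become
\[
h_i=\sum_{j\le i}\frac{y_j^k}{\prod_{l\le i,\,l\ne j}(y_j-y_l)}\qquad(1\le i\le q).
\]

Let $F=\Lambda'[x_u:u\in U]/(p(x_u):u\in U)$, which is free of rank $k^{|U|}$ over
$\Lambda'$, and let $M=F/gF$. Over a splitting field of $p$, the ring $F$ becomes a ring
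of functions on $k^{|U|}$ points, and $g$ is non-zero at exactly $N'$ of them. So $M$ has
rank $\rho=k^{|U|}-N'$ over $\Lambda'$, and rank $(k)_q\,\rho$ over $\Lambda$.

\sta{\label{st:free}The module $M$ is free over $\Lambda$.}

We have $F/\Lambda_+F=R_{V(G)}/(h_1,\dots,h_q)$. From the formula for $h_i$, it follows
that $f_{G[C]}h_i=0$ in $R_{V(G)}$. So multiplication by $f_G=f_{G[C]}\,g$ on $R_{V(G)}$
factors through multiplication by $g$ on $F/\Lambda_+F$. By Lemma~\ref{lem:rank}, the
latter has rank at least $(k)_qN'$, and therefore
\[
\dim_\FF M/\Lambda_+M\le(k)_q\,k^{|U|}-(k)_qN'=(k)_q\,\rho .
\]
By the graded form of Nakayama's lemma, $M$ is generated over $\Lambda$ by at most as many
elements as its rank. This proves \eqref{st:free}.

\medskip

By \eqref{st:free}, either $M=0$, or the $k$ variables of $\Lambda$ form an $M$-regular
sequence in $\Lambda'_+$. A finitely generated graded module of depth $k$ over a polynomial
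ring in $k$ variables is free, by the Auslander--Buchsbaum formula \cite{BH}. So $M$ is
free over $\Lambda'$, and $M/\Lambda'_+M=R_U/g_0R_U$ has dimension $\rho$. Thus $g_0$ has
rank $N'$ on $R_U$.
\end{proof}

\section{Putting everything together}

Every non-null graph $G$ is the union of induced subgraphs $G_1$ and $G_2$ such that:
\begin{itemize}
\item $C=G_1\cap G_2$ is a clique, and $G_1\setminus C$ is anticomplete to
$G_2\setminus C$; and
\item $U=G_2\setminus C$ is non-empty, and $G_2$ has no clique cutset.
\end{itemize}
Indeed, if $G$ has no clique cutset, let $G_1$ be null. Otherwise, choose a clique cutset
$C$ and a component $U$ of $G\setminus C$ with $C\cup U$ minimal. If $C\cup U$ had a clique
cutset $C'$, then $C'$ together with a component of $(C\cup U)\setminus C'$ disjoint from $C$
would be a better choice. When $G\in\cC$, the graph $G_2$ has a signed order by
Theorem~\ref{thm:order}.

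We prove Theorem~\ref{thm:main} in a stronger form. To recover it, let $\FF=\mathbb Q$ and
$a_{uv}=0$ for all edges.

\begin{theorem}\label{thm:finale}
Let $G\in\cC$ have its edges oriented, and let $\FF$ be a field. Let $L(v)\subseteq\FF$ have
size $k$ for each vertex $v$, and let $a_{uv}\in\FF$ for each edge $uv$. Then there are at
least $\pi(G,k)$ maps $\varphi$ such that $\varphi(v)\in L(v)$ for every vertex $v$, and
$\varphi(u)-\varphi(v)\ne a_{uv}$ for every edge $uv$.
\end{theorem}
\begin{proof}
We use induction on $|V(G)|$; the null graph is trivial. Let $G_1,G_2,C,U$ be as above, and
let $q=|C|$. We may assume that $\pi(G,k)>0$, and so $q\le k$. By induction, there are at
least $\pi(G_1,k)$ suitable maps on $G_1$. Fix one of them, and substitute its values on $C$
into
\[
\prod_{uv\in E(G_2)\setminus E(G[C])}(x_u-x_v-a_{uv}).
\]
Every factor involves a variable from $U$. So the homogeneous part of highest degree of the
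resulting polynomial is the polynomial $g_0$ of Lemma~\ref{lem:precolour}, for the graph
$G_2$. By Lemmas~\ref{lem:count} and~\ref{lem:precolour}, the fixed map has at least
$\pi(G_2,k)/(k)_q$ suitable extensions to $U$. The theorem follows, because
$\pi(G,k)=\pi(G_1,k)\,\pi(G_2,k)/(k)_q$.
\end{proof}

Even holes must be excluded in Theorem~\ref{thm:finale}. An even hole has two
$2$-colourings; but if $\FF$ has two elements and exactly one $a_{uv}$ is non-zero, then it
has no suitable map.

\begin{proof}[Proof of Theorem~\ref{thm:kempe}]
Again we use induction, with $G_1,G_2,C$ as above. Let $\varphi$ and $\psi$ be
$k$-colourings of $G$. Since $C$ is a clique, every Kempe change of $G_1$ is the restriction
of a Kempe change of $G$. So we may assume that $\varphi$ and $\psi$ agree on $G_1$.

Call a Kempe change of $G_2$ \emph{inner} if its component avoids $C$. An inner change is
also a Kempe change of $G$, and it does not affect $G_1$. For any two colours, at most one
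component meets $C$. Changing that component has the same effect as changing all of the
others and then exchanging the names of the two colours. So, by Lemma~\ref{lem:kempe}, inner
changes turn $\varphi|_{G_2}$ into a colouring that differs from $\psi|_{G_2}$ only by a
permutation of the colours. This permutation fixes the colours used on $C$. It is therefore
a product of transpositions of colours not used on $C$, and each of these is a sequence of
inner changes. Hence $\varphi$ and $\psi$ are Kempe equivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} T.~Abrishami, M.~Chudnovsky and K.~Vu\v{s}kovi\'c. Induced subgraphs and tree
decompositions I. Even-hole-free graphs of bounded degree. \emph{J. Combin. Theory Ser. B}
157 (2022).

\bibitem{AT} N.~Alon and M.~Tarsi. Colorings and orientations of graphs.
\emph{Combinatorica} 12 (1992), 125--134.

\bibitem{Barnes} K.~Barnes, V.~Fesenmeier, B.~Gaither, M.~Guthrie, L.~Marciaga, L.~Miller,
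F.~Morrissette, J.~A. Mudrock, G.~Nguyen and R.~Zellner. Cones of theta graphs are
enumeratively chromatic-choosable. arXiv:2610.15132.

\bibitem{BH} W.~Bruns and J.~Herzog. \emph{Cohen--Macaulay Rings}. Cambridge University
Press, 1993.

\bibitem{Chi} Y.~Chi, S.~Lee, F.~Morrissette, J.~A. Mudrock, G.~Nguyen and B.~Whatley.
Enumeratively chromatic-choosable theta graphs. arXiv:2605.10861.

\bibitem{clock} M.~Chudnovsky, S.~Hajebi and S.~Spirkl. Induced subgraphs and tree
decompositions XIV. Non-adjacent neighbours in a hole. arXiv:2311.05719.

\bibitem{bisimplicial} M.~Chudnovsky and P.~Seymour. Even-hole-free graphs still have
bisimplicial vertices. \emph{J. Combin. Theory Ser. B} 161 (2023), 331--381.

\bibitem{CTTV} M.~Chudnovsky, S.~Thomass\'e, N.~Trotignon and K.~Vu\v{s}kovi\'c. Maximum
independent sets in (pyramid, even hole)-free graphs. arXiv:1912.11246.

\bibitem{DongZhang} F.~Dong and M.~Zhang. An improved lower bound of $P(G,L)-P(G,k)$ for
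$k$-assignments $L$. \emph{J. Combin. Theory Ser. B} 161 (2023).

\bibitem{Donner} Q.~Donner. On the number of list-colorings. \emph{J. Graph Theory} 16
(1992).

\bibitem{ES} G.~Ellingsrud and S.~A. Str{\o}mme. Towards the Chow ring of the Hilbert scheme
of $\mathbb{P}^2$. \emph{J. Reine Angew. Math.} 441 (1993).

\bibitem{KN} R.~Kirov and R.~Naimi. List coloring and $n$-monophilic graphs. \emph{Ars
Combin.} 124 (2016).

\bibitem{KS} A.~V. Kostochka and A.~F. Sidorenko. Problem session of the Prachatice
conference on graph theory. \emph{Ann. Discrete Math.} 51 (1992), 380.

\bibitem{LVM} M.~Las Vergnas and H.~Meyniel. Kempe classes and the Hadwiger conjecture.
\emph{J. Combin. Theory Ser. B} 31 (1981).

\bibitem{rings} F.~Maffray, I.~Penev and K.~Vu\v{s}kovi\'c. Coloring rings. arXiv:1907.11905.

\bibitem{MGR} S.~E. Markossian, G.~S. Gasparian and B.~A. Reed. $\beta$-perfect graphs.
\emph{J. Combin. Theory Ser. B} 67 (1996).

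\bibitem{layered} N.~L.~D. Sintiari and N.~Trotignon. (Theta, triangle)-free and (even hole,
$K_4$)-free graphs. Part 1: Layered wheels. \emph{J. Graph Theory} 97 (2021), 475--509.

\bibitem{Sturmfels} B.~Sturmfels. \emph{Gr\"obner Bases and Convex Polytopes}. American
Mathematical Society, 1996.

\bibitem{Woodall} D.~R. Woodall. Edge-choosability of multicircuits. \emph{Discrete Math.}
202 (1999).

\end{thebibliography}

\end{document}
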